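\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ph}{\varphi}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\td}{\tilde d}
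\newcommand{\tl}{\tilde l}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Fluctuations by completing squares]{Fluctuations around the nonlinear Schr\"odinger equation by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the norm approximation of Brennecke, Nam, Napi\'orkowski and Schlein for the dynamics of $N$ bosons with pair interaction $N^{3\beta-1}V(N^\beta x)$, $0<\beta<1$. We write the energy of the excitations as a sum of squares and compare the many-body evolution directly with the quadratic one. No auxiliary dynamics is needed, and the cubic and quartic terms are never conjugated with a Bogoliubov transformation. The proof also reaches the endpoint of the range of convergence rates.
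\end{abstract}

\maketitle

\section{Introduction}

The state of $N$ spinless bosons in $\R^3$ is a wave function $\Psi_{N,t}\in L^2_s(\R^{3N})$, which evolves according to
\begin{equation}\label{eq:schr}
i\partial_t\Psi_{N,t}=H_N\Psi_{N,t}.
\end{equation}
We are concerned with the Hamilton operators
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^{3\beta}V(N^\beta x),
\]
where $V\ge0$ and $0<\beta<1$. These scalings lie between the mean-field regime $\beta=0$ and the Gross-Pitaevskii regime $\beta=1$.

Bose-Einstein condensation is preserved by \eqref{eq:schr}, and the condensate follows a cubic nonlinear Schr\"odinger equation; see \cite{ESY1,ESY2,P,BDS,BS}. To approximate $\Psi_{N,t}$ in norm, one has to describe the excitations of the condensate as well. For $\beta=0$ this was done in \cite{Hepp,GV,GMM} for coherent data and in \cite{LNS} for $N$-particle data. The range $\beta<1/3$ was treated in \cite{GM1,NN1}, and $\beta<1/2$ in \cite{K,NN2}. Beyond this point, short scale correlations must be built into the approximation. Boccato, Cenatiempo and Schlein \cite{BCS} did so on the Fock space for all $\beta<1$ (see also \cite{GM2}), and Brennecke, Nam, Napi\'orkowski and Schlein \cite{BNNS} obtained the corresponding result for $N$-particle data. The case $\beta=1$, which requires an additional cubic transformation, was settled in \cite{COS}; see \cite{CZW} for recent moment bounds in that regime. Our purpose is to give a simpler proof of the main theorem of \cite{BNNS}.

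Let $\cF=\bigoplus_{n\ge0}L^2_s(\R^{3n})$ be the bosonic Fock space, with creation and annihilation operators $a_x^*,a_x$. We set $\cN=d\Gamma(1)$, $\cK=d\Gamma(-\Delta)$ and $\1^{\le n}=\1(\cN\le n)$. For a normalized $\ph\in L^2(\R^3)$, let $\cF_{\perp\ph}\subset\cF$ be the Fock space over $\{\ph\}^\perp$ and $\cF_{\perp\ph}^{\le n}=\1^{\le n}\cF_{\perp\ph}$. As observed in \cite{LNSS}, the map
\[
\{\psi_j\}_{j=0}^n\longmapsto\sum_{j=0}^n\frac{a^*(\ph)^{n-j}}{\sqrt{(n-j)!}}\,\psi_j
\]
is unitary from $\cF^{\le n}_{\perp\ph}$ onto $L^2_s(\R^{3n})$. We denote its inverse by $U_\ph^{(n)}$, regard it as an isometry into $\cF$, and write $U_\ph=U_\ph^{(N)}$.

Correlations are described by the ground state $f_N$ of the Neumann problem
\begin{equation}\label{eq:Neum}
\Big[-\Delta+\frac1{2N}V_N\Big]f_N=\lambda_Nf_N
\end{equation}
on the ball $|x|\le\ell$, normalized and extended so that $f_N(x)=1$ for $|x|\ge\ell$. Let $\omega_N=1-f_N$. For $V$ as in Hypothesis A below and large $N$, \cite[Lemma 2.1]{BCS} gives $0\le f_N\le1$, $0\le\lambda_N\le C/N$ and
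\begin{equation}\label{eq:omega}
N\omega_N(x)\le\frac{C}{|x|+N^{-\beta}},\qquad N|\nabla\omega_N(x)|\le\frac{C}{(|x|+N^{-\beta})^2}.
\end{equation}
The condensate wave function solves
\begin{equation}\label{eq:NLSN}
i\partial_t\ph_{N,t}=-\Delta\ph_{N,t}+(V_Nf_N*|\ph_{N,t}|^2)\ph_{N,t},\qquad\ph_{N,0}=\ph_0 .
\end{equation}
If $\ph_0\in H^4(\R^3)$, then by \cite[Appendix B]{BCS}
\begin{equation}\label{eq:phi}
\|\ph_{N,t}\|_{H^1}\le C,\qquad\|\ph_{N,t}\|_{H^4}+\|\partial_t\ph_{N,t}\|_{H^2}\le Ce^{C|t|}.
\end{equation}

To lighten the notation we write $\ph=\ph_{N,t}$, $Q=1-|\ph\rangle\langle\ph|$, $f=f_N$, $\omega=\omega_N$ and $g=V_Nf_N$. Inside an integral kernel, the functions $V_N,f,\omega,g$ are evaluated at $x-y$. We identify kernels with operators, write $F_x=F(\cdot,x)$, and set
\[
\Pi(x,y)=\ph(x)\ph(y),\qquad\Pi_0(x,y)=\ph^2\big((x+y)/2\big).
\]
The correlation kernel and the associated Bogoliubov transformation are
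\[
k=k_{N,t}=Q^{\otimes2}(-N\omega\Pi_0),\qquad T=T_{N,t}=e^B,\qquad B=\frac12\int dxdy\,\big[\bar k\,a_xa_y-k\,a_x^*a_y^*\big].
\]
With $\ch=\sum_{n\ge0}(k\bar k)^n/(2n)!$ and $\sh=\sum_{n\ge0}(k\bar k)^nk/(2n+1)!$, we have, as in \cite{BNNS},
\begin{equation}\label{eq:action}
Ta_xT^*=a(\ch_x)+a^*(\sh_x).
\end{equation}

For a symmetric kernel $F$ and a function $W$ on $\R^3$, let
\[
\bP(F)=\frac12\int dxdy\,F(x,y)a_x^*a_y^*+\hc,\qquad I(W)=\int dxdy\,W(x-y)|\Pi(x,y)|^2 .
\]
Let $K_1=Q\widetilde K_1Q$, where $\widetilde K_1$ has the kernel $\ph(x)V_N(x-y)\overline{\ph(y)}$, and let $K_2=Q^{\otimes2}(V_N\Pi)$. The quadratic dynamics $\cU_{2,N}(t;s)$ of \cite{BNNS} is the unitary propagator on $\cF$ with the generator
\begin{equation}\label{eq:G2}
\cG_{2,N,t}=e_N+(i\partial_tT)T^*+T\,\bH_0\,T^*-\bP(J),
\end{equation}
where
\begin{gather*}
\bH_0=d\Gamma(-\Delta+V_N*|\ph|^2+K_1)+\bP(K_2),\qquad J=V_N\Pi-g\Pi_0,\\
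e_N=\frac{N-1}2I(V_N)-NI(g)+\frac1{2N}\int dxdy\,V_N(x-y)|\langle\sh_x,\ch_y\rangle|^2 .
\end{gather*}
In \cite{BNNS} this operator is written out in normal order. We match the two expressions at the beginning of Section \ref{sec:quad}.

\medskip

{\it Hypothesis A:} Let $0<\beta<1$, let $V\ge0$ be smooth, radial and compactly supported, and let $\ph_0\in H^4(\R^3)$ be normalized. The radius $\ell>0$ in \eqref{eq:Neum} is sufficiently small and independent of $N$.

\begin{theorem}\label{thm:main}
Assume Hypothesis A and let $\alpha=\min(\beta/2,(1-\beta)/2)$. There is a constant $C>0$ with the following property. If $\xi\in\cF_{\perp\ph_0}$ is normalized and $\Psi_{N,t}$ solves \eqref{eq:schr} with $\Psi_{N,0}=U_{\ph_0}^*\1^{\le N}T_{N,0}^*\xi$, then
\[
\big\|U_{\ph_{N,t}}\Psi_{N,t}-T_{N,t}^*\,\cU_{2,N}(t;0)\xi\big\|^2\le CN^{-\alpha}\exp(C\exp(C|t|))\,\langle\xi,(\cK+\cN+1)\xi\rangle
\]
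for all $t\in\R$ and all sufficiently large $N$.
\end{theorem}

{\it Remarks:}
\begin{itemize}
\item[1)] The vector $\xi$ may depend on $N$. Theorem \ref{thm:main} therefore contains \cite[Theorem 1]{BNNS}, which covers the exponents below $\alpha$. Theorems 2 and 3 of \cite{BNNS} are deduced there from this result by separate arguments, which we do not revisit.

\item[2)] The proof in \cite{BNNS} introduces a modified many-body dynamics, proves energy estimates for it and for the original one, and uses two averaged localization arguments. It also relies on the conjugation of the full generator with $T$, adapted from the long computation behind \cite[Theorem 3.1]{BCS}. Here $T$ acts only on linear and quadratic expressions and on weights, and there is one many-body energy estimate and one comparison. Apart from standard Fock space facts, we quote only the one-particle bounds \eqref{eq:omega} and \eqref{eq:phi} and those on $f_N,\lambda_N$.

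\item[3)] Several ingredients are known. The square in Proposition \ref{prop:square} is the one used for lower bounds on the ground state energy in \cite{NNRT}, following \cite{BFS}. Renormalized fields like $\tb_x$ below are due to Brooks \cite{Br}. The closest work is that of Brennecke and Kroschinsky \cite{BK}, who introduced essentially the functional of Section \ref{sec:energy} to prove condensation for $\beta=1$. Estimating an overlap with a cutoff in $\cN$ goes back to \cite{NN2,BNNS}. What we add is a derivation under which the two squares in that functional can be differentiated separately, a direct comparison of the generators in weighted norms, and the bound \eqref{eq:rho} for the cubic term.

\item[4)] The bound \eqref{eq:rho} is what gives the exponent $(1-\beta)/2$. Cauchy-Schwarz and the inequality $\cV_N\le CN^{\beta-1}\cK\cN$ for the potential energy $\cV_N$ lead only to $(1-\beta)/3$. As far as we can see, this restriction also affects the few-particle estimate in the proof of Lemma 5 in the arXiv version of \cite{BNNS}.
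\end{itemize}

\section{Outline of the proof}\label{sec:outline}

We fix $\tau\ge0$ and consider times $|t|\le\tau$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le Ce^{C\tau}Y$, and $C_\tau$ denotes constants of the form $C\exp(C\exp(C\tau))$. Here $C$ depends only on $V,\beta,\ell$ and $\ph_0$. A dot is a time derivative. For $W\ge0$ and a scalar or vector valued function $F$ we set
\[
\|F\|_W^2=\int dxdy\,W(x-y)\|F(x,y)\|^2,
\]
and we abbreviate $\|F\|_{V_N}$ by $\|F\|_V$. Finally, $(Aa)_x=\int dy\,A(x,y)a_y$ and $\Gamma(A)=\bigoplus_nA^{\otimes n}$.

\subsection{The correlation kernel}
Let $\kappa=-N\omega\Pi$ and $L=(\Delta_x+\Delta_y)k$.

\begin{proposition}\label{prop:k}
If $\ell$ is small enough, then $\|k\|_2\le1/4$ for all $t$. For $F=k$ and for $F=\dot k$,
\begin{equation}\label{eq:k1}
\|F\|_2+\|\dot F\|_2+\sup_x\|F_x\|_2+\|\nabla_xF\|_{\op}\lesssim1,\qquad\|\nabla_xF\|_2^2\lesssim N^\beta .
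\end{equation}
Moreover,
\begin{gather}
\|\kappa\|_V\lesssim N^\beta,\qquad\|k-\kappa\|_V+\|\dot k-\dot\kappa\|_V\lesssim1,\label{eq:k2}\\
\|\partial_t^j(g\Pi-g\Pi_0)\|_2\lesssim N^{-\beta/2},\qquad\|\partial_t^j(L-g\Pi_0)\|_2\lesssim1\qquad(j=0,1).\label{eq:k3}
\end{gather}
\end{proposition}

\begin{proof}
A kernel $F=w(x-y)\psi((x+y)/2)$ satisfies
\[
\|F\|_2=\|w\|_2\|\psi\|_2,\qquad\|F\|_{\op}\le\|w\|_1\|\psi\|_\infty,\qquad\|F_x\|_2\le\|w\|_2\|\psi\|_\infty .
\]
By \eqref{eq:omega}, $\|N\omega\|_1+\|N\omega\|_2+\|N\nabla\omega\|_1\le C$ and $\|N\omega\|_\infty+\|N\nabla\omega\|_2^2\le CN^\beta$. By \eqref{eq:NLSN} and \eqref{eq:phi}, $\|\ddot\ph\|_2\lesssim1$. This gives the first bound in \eqref{eq:k2}, and it gives \eqref{eq:k1} with $k$ replaced by $k_0=-N\omega\Pi_0$. (When $\nabla_x$ falls on $\Pi_0$ or $\dot\Pi_0$, use the Hilbert-Schmidt norm.) The bounds \eqref{eq:k3} on $L$ hold for $(\Delta_x+\Delta_y)k_0$, because by \eqref{eq:Neum}
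\begin{equation}\label{eq:Lap}
(\Delta_x+\Delta_y)k_0=g\Pi_0-2N\lambda_Nf\,\1(|x-y|\le\ell)\,\Pi_0-\tfrac12N\omega\,(\Delta\ph^2)\big((x+y)/2\big).
\end{equation}
Next,
\[
k-k_0=\langle\ph,\psi\rangle\,\ph\otimes\ph-\ph\otimes\psi-\psi\otimes\ph,\qquad\psi=-\int dr\,N\omega(r)\,\ph^2(\cdot-r/2)\,\bar\ph(\cdot-r).
\]
Since $H^2(\R^3)\subset L^\infty(\R^3)$ is an algebra, $\|\psi\|_{H^2}+\|\dot\psi\|_{H^2}+\|\ddot\psi\|_2\lesssim1$. Hence $k-k_0$ contributes $O(1)$ to each of the norms in question.

It remains to compare $\Pi$ with $\Pi_0$. View $\Pi$ and $\dot\Pi$ as functions of $r=x-y$ with values in $L^2$ of the variable $(x+y)/2$. They are even, and their second derivatives are $O(1)$ because $\ph,\dot\ph\in H^2$. Thus they differ from $\Pi_0$ and $\dot\Pi_0$ by $O(|r|^2)$, which is $O(N^{-2\beta})$ on the support of $V_N$. As $\|V_N\|_2\le CN^{3\beta/2}$, this completes the proof of \eqref{eq:k2} and \eqref{eq:k3}.

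Finally, $-\Delta\omega\le V_N/(2N)$ and Newton's theorem give $N\omega(x)\le\|V\|_1/(8\pi|x|)$. Therefore $\|k\|_2\le\|N\omega\|_2\|\ph\|_4^2\le C\sqrt\ell$, with $C$ independent of $\ell$ and $t$ by conservation of mass and energy.
\end{proof}

We will also use, without further comment, that $\|V_N\omega\|_1\le CN^{\beta-1}$, and that $K_1$, $K_2$, $V_N\Pi$, $L$ and their time derivatives have operator norm $O(1)$.

\subsection{Fluctuation evolution}
We split the field as $a_x=\ta_x+\sqrt N\ph(x)z$, where $z=a(\ph)/\sqrt N$. Then $\ta^*(\psi)=a^*(Q\psi)$, $[\ta_x,\ta_y^*]=Q(x,y)$, $[z,z^*]=1/N$, and $z$ commutes with $\ta_x$ and $\ta_x^*$. We set $\cN_+=d\Gamma(Q)$,
\[
u=g*|\ph|^2,\qquad h=-\Delta+u,\qquad\bP_z(F)=\frac12\int dxdy\,F(x,y)\,\ta_x^*\ta_y^*z^2+\hc
\]
The singular part of the interaction will be collected in the square
\[
\cD=\frac1{2N}\int dxdy\,V_N\,\td_{xy}^{\,*}\td_{xy},\qquad\td_{xy}=a_xa_y-Nf\Pi z^2=\ta_x\ta_y-\kappa z^2+\sqrt N\,\tl_{xy}z,
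\]
where $\tl_{xy}=\ph(x)\ta_y+\ph(y)\ta_x$.

\begin{proposition}\label{prop:square}
Let $\mu=I(g)$, $\gamma=I(gf)$ and $E_N=-\frac{N-1}2\gamma-\mu$. On $L^2_s(\R^{3N})$,
\begin{equation}\label{eq:square}
H_N-d\Gamma(h)=E_N+\cD+\bP_z(g\Pi)-d\Gamma(QuQ)+\cR,
\end{equation}
where
\[
\cR=(\gamma-\mu)\cN_++\Big(\mu-\frac\gamma2\Big)\frac{\cN_+(\cN_++1)}N-\frac1{\sqrt N}\big[\ta^*(u\ph)(\cN_++1)z+\hc\big].
\]
\end{proposition}

\begin{proof}
Insert $a_xa_y=\td_{xy}+Nf\Pi z^2$ in the interaction. This gives
\[
H_N-d\Gamma(h)=\cD+\frac12\int dxdy\,\big[g\Pi\,a_x^*a_y^*z^2+\hc\big]-\frac{N\gamma}2z^{*2}z^2-d\Gamma(u).
\]
Splitting the remaining fields, the right side becomes
\[
\cD+\bP_z(g\Pi)-d\Gamma(QuQ)+\sqrt N\big[\ta^*(u\ph)(z^*z-1)z+\hc\big]+N\Big(\mu-\frac\gamma2\Big)z^{*2}z^2-N\mu z^*z .
\]
Now use that $Nz^*z=n-\cN_+$ on $L^2_s(\R^{3n})$. In particular, for $n=N$,
\begin{equation}\label{eq:zz}
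N(1-z^{*2}z^2)=2\cN_++1-\cN_+(\cN_++1)/N.\qedhere
\end{equation}
\end{proof}

Write $U=U_{\ph_{N,t}}$. If $w_t$ is the one-particle propagator generated by $h$, then $w_t\ph_0=\ph_{N,t}$ and hence $Uw_t^{\otimes N}=\Gamma(w_t)U_{\ph_0}$. It follows that, for every solution $\Psi_t$ of \eqref{eq:schr}, the vector $\Phi_t=U\Psi_t$ satisfies
\begin{equation}\label{eq:L}
i\partial_t\Phi_t=\cL\Phi_t,\qquad\cL=d\Gamma(h)+U\big(H_N-d\Gamma(h)\big)U^*.
\end{equation}
In view of \eqref{eq:square}, we will compare $\cL$ with the quadratic operator
\[
\bH=E_N+d\Gamma(h+K_1)+\bP\big(Q^{\otimes2}(g\Pi)\big).
\]

\subsection{Weighted norms}
We set
\[
M=N^\alpha,\qquad m=1+\frac{\cN+1}M .
\]
The choice of $\alpha$ enters only through the inequalities
\begin{equation}\label{eq:M}
M\le N^{\beta/2},\qquad M^2\le N^{1-\beta},\qquad M^3\le N .
\end{equation}
Note that $\cN+1\le Mm$, and that powers of $m$ can be moved past creation and annihilation operators at the cost of a constant. The kinetic energy of the correlations is removed by the field $b_x=a_x-a^*(k_x)$. For $s=0,1$, we define the time-dependent norms
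\[
\|\zeta\|_{(s)}^2=\|m^s(\cN+1)^{1/2}\zeta\|^2+\int dx\,\|m^s\nabla_xb_x\zeta\|^2 .
\]

The proof consists of three lemmas. The first says that the quadratic dynamics, damped by $m^{-1}$, is bounded in the strong norm and almost solves the equation generated by $\bH$.

\begin{lemma}\label{lem:quad}
Let $\xi\in\cF$ with $E=\langle\xi,(\cK+\cN+1)\xi\rangle<\infty$. Set $\xi_t=\cU_{2,N}(t;0)\xi$ and $\zeta_t=T^*m^{-1}\xi_t$. Then
\begin{gather}
\langle\xi_t,(\cK+\cN+1)\xi_t\rangle+\|\Gamma(Q)\zeta_t\|_{(1)}^2\le C_\tau E,\label{eq:quad1}\\
\|(\cN+1)^{-1/2}(i\partial_t-\bH)\zeta_t\|\le C_\tau M^{-1}E^{1/2}.\label{eq:quad2}
\end{gather}
\end{lemma}

The second lemma compares the generators, with all the weight on one side.

\begin{lemma}\label{lem:gen}
For $\Phi\in\cF_{\perp\ph}^{\le N}$ and $\zeta\in\cF_{\perp\ph}$,
\[
|\langle(\cL-\bH)\Phi,\zeta\rangle|\lesssim M^{-1}\|\Phi\|_{(0)}\|\zeta\|_{(1)} .
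\]
\end{lemma}

Thus the many-body evolution has to be controlled only in the weak norm.

\begin{lemma}\label{lem:energy}
Let $\zeta\in\cF_{\perp\ph_0}$ and $\Phi_t=Ue^{-itH_N}U_{\ph_0}^*\zeta$. Then $\|\Phi_t\|_{(0)}\le C_\tau\|\zeta\|_{(1)}$, where the last norm is taken at time $0$.
\end{lemma}

The three lemmas are proved in Sections \ref{sec:quad}, \ref{sec:gen} and \ref{sec:energy}, and they are combined in Section~\ref{sec:proof}.

\section{Analysis of the quadratic dynamics}\label{sec:quad}

We first check that \eqref{eq:G2} is the generator of \cite{BNNS}, which appears there in the form
\[
\eta_N(t)+(i\partial_tT)T^*+\cG^{\cV}_{2,N,t}+\cG^{\cK}_{2,N,t}+\cG^{\lambda_N}_{2,N,t}.
\]
Insert \eqref{eq:action} in $T\bH_0T^*$ and normal order. The contractions are the second and third lines of $\eta_N$. The other terms are $\bP(K_2)$, $-\bP((\Delta_x+\Delta_y)k_0)$, and all of $\cG^\cV_{2,N,t}+\cG^\cK_{2,N,t}$ except for the last bracket of $\cG^\cV_{2,N,t}$ and the last integral of $\cG^\cK_{2,N,t}$. That bracket equals $\bP(K_2-V_N\Pi)$. By \eqref{eq:Lap}, that integral and $\cG^{\lambda_N}_{2,N,t}$ add up to $\bP(g\Pi_0-(\Delta_x+\Delta_y)k_0)$. Together, these terms give $T\bH_0T^*-\bP(J)$. The first and last lines of $\eta_N$ add up to $e_N$; the subtractions in the last line come from the projection $Q$ and drop out because $k=Q^{\otimes2}k$.

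\begin{proof}[Proof of Lemma \ref{lem:quad}]
{\it Step 1: Quadratic operators.} Let $\mathfrak g$ be the real Banach space of operators $Z=c+d\Gamma(A)+\bP(F)$, with $c\in\R$, $A=A^*$ and norm $|Z|=|c|+\|A\|_{\op}+\|F\|_2$. We have the standard bound
\begin{equation}\label{eq:Z}
\|(\cN+1)^{-1/2}Z(\cN+1)^{-1/2}\|\le C|Z|
\end{equation}
and the commutators
\begin{equation}\label{eq:comm}
[B,d\Gamma(A)]=\bP\big((A\otimes1+1\otimes A)k\big),\qquad[B,\bP(F)]=\Re\langle k,F\rangle+d\Gamma(F\bar k+k\bar F).
\end{equation}
Thus $[B,\cdot\,]$ and $[\dot B,\cdot\,]$ are bounded on $\mathfrak g$, with norms at most $C\|k\|_2$ and $C\|\dot k\|_2$. Call a time-dependent $Z$ \emph{regular} if $|Z|+|\dot Z|\lesssim1$. For $|s|\le1$, the map $Z\mapsto e^{sB}Ze^{-sB}$ is the exponential of $s[B,\cdot\,]$, so it is bounded on $\mathfrak g$ and preserves regularity. By \eqref{eq:comm},
\begin{equation}\label{eq:conj}
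e^{sB}\bP(F)e^{-sB}=\bP(F)+s\Re\langle k,F\rangle+\int_0^sdr\,e^{rB}d\Gamma(F\bar k+k\bar F)e^{-rB}.
\end{equation}
The last term has norm at most $C\|F\|_{\op}$, and it is regular if $\|F\|_{\op}+\|\dot F\|_{\op}\lesssim1$. We also recall that $\pm[B,(\cN+1)^j]\le C(\cN+1)^j$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:TN}
e^{sB}(\cN+1)^je^{-sB}\le C(\cN+1)^j\qquad(|s|\le1,\ j=1,2,3).
\end{equation}
The same then holds for the weights $m^2$ and $m^2(\cN+1)$.

\medskip

\noindent{\it Step 2: Growth of the energy.} We have
\[
(i\partial_tT)T^*=-\int_0^1ds\,e^{sB}\bP(i\dot k)e^{-sB},\qquad T\cK T^*=\cK-\int_0^1ds\,e^{sB}\bP(L)e^{-sB}.
\]
The first operator is regular by \eqref{eq:k1}. Applying \eqref{eq:conj} with $F=L$ and $F=K_2$, we find that, up to a scalar and a regular operator, $\cG_{2,N,t}$ equals
\[
\cK+\bP(K_2-L-J)=\cK+\bP(K_2-V_N\Pi)+\bP(g\Pi_0-L).
\]
The last term is regular by \eqref{eq:k3}. So is the middle one, since $K_2-V_N\Pi$ has rank at most two and is $O(1)$ in operator norm together with its time derivative. Hence
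\begin{equation}\label{eq:GZ}
\cG_{2,N,t}=c_N(t)+\cK+Z_t,\qquad c_N(t)\in\R,\quad Z_t\text{ regular}.
\end{equation}
In the state $\xi_t$, we therefore have
\[
\partial_t\langle\cN\rangle=\langle i[Z_t,\cN]\rangle\lesssim\langle\cN+1\rangle,\qquad\partial_t\langle\cK+Z_t\rangle=\langle\dot Z_t\rangle\lesssim\langle\cN+1\rangle .
\]
Gr\"onwall's lemma and \eqref{eq:Z} bound the first term in \eqref{eq:quad1}. To justify this computation, one carries it out with the bounded operators $\1^{\le n}Z_t\1^{\le n}$ and lets $n\to\infty$. This also constructs $\cU_{2,N}$ on the form domain of $\cK+\cN$; compare \cite[Section 4]{LNS}. For fixed $N$, that domain is preserved by $T$, since $T\cK T^*-\cK\in\mathfrak g$.

\medskip

\noindent{\it Step 3: The strong norm.} Since $\Gamma(Q)$ commutes with $T$ and $m$, we have $\Gamma(Q)\zeta_t=T^*m^{-1}\xi'$ with $\xi'=\Gamma(Q)\xi_t$. As $Q$ is bounded on $H^1$,
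\[
\langle\xi',(\cK+\cN)\xi'\rangle\le\langle\xi_t,d\Gamma(Q(1-\Delta)Q)\xi_t\rangle\le C\langle\xi_t,(\cK+\cN)\xi_t\rangle .
\]
Differentiating $e^{sB}(a_x-sa^*(k_x))e^{-sB}$ in $s$, we obtain
\[
b_xT^*=T^*a_x-\int_0^1ds\,s\,e^{(s-1)B}(k\bar ka)_x\,e^{-sB}.
\]
With $\|\nabla_xk\|_{\op}\lesssim1$ and \eqref{eq:TN}, this gives $\|T^*m^{-1}\xi'\|_{(1)}^2\lesssim\langle\xi',(\cK+\cN+1)\xi'\rangle$, and \eqref{eq:quad1} follows.

\medskip

\noindent{\it Step 4: Comparison with $\bH$.} By \eqref{eq:G2},
\[
i\partial_t\zeta_t=\widetilde\bH\zeta_t+T^*[m^{-1},\cG_{2,N,t}]\xi_t,\qquad\widetilde\bH=e_N+\bH_0-T^*\bP(J)T .
\]
Only the pair terms of $Z_t$ contribute to the commutator, and $m^{-1}$ changes by at most $2/M$ when $\cN$ changes by $2$. Thus the commutator term obeys the bound \eqref{eq:quad2}, and by \eqref{eq:Z} and \eqref{eq:TN} it suffices to show that $|\widetilde\bH-\bH|\lesssim M^{-1}$.

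Write $J=J_0+g(\Pi-\Pi_0)$, where $J_0=V_N\omega\Pi=-V_N\kappa/N$ satisfies $\|J_0\|_{\op}\lesssim N^{\beta-1}$. From \eqref{eq:conj} with $s=-1$,
\begin{align*}
\widetilde\bH-\bH={}&\big[e_N+\Re\langle k,J_0\rangle-E_N\big]+d\Gamma(V_N\omega*|\ph|^2)+\bP(Q^{\otimes2}J_0-J_0)\\
&-T^*\bP(g\Pi-g\Pi_0)T+\int_{-1}^0dr\,e^{rB}d\Gamma(J_0\bar k+k\bar J_0)e^{-rB}.
\end{align*}
By \eqref{eq:k3} and $\|Q^{\otimes2}J_0-J_0\|_2\le2\|J_0\|_{\op}$, all terms after the bracket have norm $O(N^{\beta-1}+N^{-\beta/2})$. For the bracket, the series for $\sh$ and $\ch$ show that
\[
|\langle\sh_x,\ch_y\rangle-\bar k(x,y)|\le C\|k_x\|_2\|k_y\|_2 .
\]
By \eqref{eq:k1} and \eqref{eq:k2}, we may therefore replace $\langle\sh_x,\ch_y\rangle$ by $\bar\kappa$ in $e_N$, and $k$ by $\kappa$ in $\langle k,J_0\rangle$, with an error $O(N^{\beta-1})$. Since $\|\kappa\|_V^2=N^2I(V_N\omega^2)$, the bracket then becomes
\[
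\frac{N-1}2I\big(V_N(1-2f+f^2)\big)-\frac N2I(V_N\omega^2)=-\frac12I(V_N\omega^2)=O(N^{\beta-1}).
\]
With \eqref{eq:M}, this proves \eqref{eq:quad2}.
\end{proof}

\section{Approximation of the fluctuation generator}\label{sec:gen}

The maps $U_\ph^{(n)}$ turn $\ta_x$ into $a_x$, $\cN_+$ into $\cN$, and $a(\ph)$ into $\sqrt{n-\cN}$. Acting on $L^2_s(\R^{3N})$, the operators $z$ and $z^2$ therefore correspond to
\[
\theta_1=\Big(1-\frac\cN N\Big)_+^{1/2},\qquad\theta_2=\theta_1\Big(1-\frac{\cN+1}N\Big)_+^{1/2}.
\]
On all of $\cF$ we have $0\le1-\theta_j\le(\cN+1)/N$. Define
\[
c_{xy}=a_xa_y-\kappa\theta_2,\qquad d_{xy}=c_{xy}+\sqrt N\big(\ph(x)a_y+\ph(y)a_x\big)\theta_1 .
\]
The operator $d_{xy}$ maps $\{\cN\le N\}$ into $\{\cN\le N-2\}$, and $\{\cN>N\}$ into $\{\cN>N-2\}$. Hence
\begin{equation}\label{eq:dict}
\td_{xy}U^*\zeta=\big(U_\ph^{(N-2)}\big)^*d_{xy}\zeta\qquad\text{for all }\zeta\in\cF_{\perp\ph}.
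\end{equation}
The link with the norms $\|\cdot\|_{(s)}$ is the identity
\begin{equation}\label{eq:aa}
a_xa_y=a_yb_x+a^*(k_x)a_y+k(x,y).
\end{equation}
It gives $c_{xy}=a_yb_x+r_{xy}$, with $r_{xy}=a^*(k_x)a_y+(k-\kappa)+\kappa(1-\theta_2)$. We also need the density $\rho_x=\int dy\,V_N(x-y)a_y^*a_y$.

\begin{proposition}\label{prop:pair}
For $\zeta\in\cF$ and $s=0,1$,
\begin{gather}
\|m^{s-1/2}r_{xy}\zeta\|_V^2\lesssim M\|\zeta\|_{(s)}^2,\qquad\|m^{s-1/2}c_{xy}\zeta\|_V^2\lesssim MN^\beta\|\zeta\|_{(s)}^2,\label{eq:rc}\\
\|m^{s-1/2}\rho_x\zeta\|_{H^{-1}(\R^3;\cF)}^2\lesssim N^\beta\|\zeta\|_{(s)}^2 .\label{eq:rho}
\end{gather}
\end{proposition}

\begin{proof}
Let $W\ge0$. We apply H\"older's and Sobolev's inequalities in $x$ for fixed $y$, and then integrate in $y$, using $\int dy\,a_y^*a_y=\cN\le Mm$. This gives
\begin{equation}\label{eq:W1}
\|m^{s-1/2}a_yb_x\zeta\|_W^2\le C\|W\|_{3/2}\int dxdy\,\|m^{s-1/2}a_y\nabla_xb_x\zeta\|^2\le CM\|W\|_{3/2}\|\zeta\|_{(s)}^2 .
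\end{equation}
Since $\sup_x\|k_x\|_2\lesssim1$, we also have
\begin{equation}\label{eq:W2}
\|m^{s-1/2}a^*(k_x)a_y\zeta\|_W^2\lesssim\|W\|_1\|m^{s-1/2}(\cN+1)\zeta\|^2\le M\|W\|_1\|\zeta\|_{(s)}^2 .
\end{equation}
Taking $W=V_N$, for which $\|V_N\|_{3/2}\le CN^\beta$, and using \eqref{eq:k2}, we obtain \eqref{eq:rc}.

On the $n$-particle sector, $\rho_x$ is multiplication by $\sum_jV_N(x-x_j)$. The square of the $H^{-1}$ norm of this function of $x$ is $\sum_{i,j}W(x_i-x_j)$, where
\[
W=V_N*\frac{e^{-|\cdot|}}{4\pi|\cdot|}*V_N,\qquad\|W\|_1+\|W\|_{3/2}\le C,\qquad\|W\|_\infty\le CN^\beta .
\]
Separating the terms $i=j$, we see that the left side of \eqref{eq:rho} equals
\[
W(0)\,\|\cN^{1/2}m^{s-1/2}\zeta\|^2+\|a_xa_ym^{s-1/2}\zeta\|_W^2 .
\]
By \eqref{eq:aa}, \eqref{eq:W1}, \eqref{eq:W2} and $\|k\|_W^2\le\|W\|_\infty\|k\|_2^2$, this is $O(N^\beta+M)\|\zeta\|_{(s)}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
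We insert \eqref{eq:square} in \eqref{eq:L}, use \eqref{eq:dict}, and expand $d_{xy}^*d_{xy}$. Between vectors in $\cF_{\perp\ph}$ the projections $Q$ have no effect, and we find
\[
\langle(\cL-\bH)\Phi,\zeta\rangle=\langle\Phi,(\cE_0+\cE_2+\cE_2^*+\cE_3+\cE_3^*+\cE_4)\zeta\rangle,
\]
with
\begin{align*}
\cE_0&=d\Gamma(V_N*|\ph|^2+K_1)(\theta_1^2-1)+d\Gamma(V_N\omega*|\ph|^2)+\widehat\cR,\\
\cE_2&=\frac12\int dxdy\,g\Pi\,a_x^*a_y^*(\theta_2-1),\\
\cE_3&=\frac1{\sqrt N}\int dxdy\,V_N\,\ph(x)\,c_{xy}^*a_y\theta_1,\qquad\cE_4=\frac1{2N}\int dxdy\,V_N\,c_{xy}^*c_{xy}.
\end{align*}
Here $\widehat\cR$ is obtained from $\cR$ by replacing $\ta,\cN_+,z$ with $a,\cN,\theta_1$. To treat the adjoints at the same time, we show that
\[
|\langle\zeta,\cE_j\zeta'\rangle|\lesssim M^{-1}\quad\text{if}\quad\|\zeta\|_{(s)}=\|\zeta'\|_{(s')}=1,\quad(s,s')\in\{(0,1),(1,0)\}.
\]
Note that the weights $m^{s-1/2}$ and $m^{s'-1/2}$ are inverse to each other.

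\medskip

\noindent{\it Bound for $\cE_0$:} We have $\gamma-\mu=O(N^{\beta-1})$. Hence each term changes $\cN$ by at most one and has the size of $N^{\beta-1}(\cN+1)$, $(\cN+1)^2/N$ or $(\cN+1)^{3/2}/\sqrt N$. By \eqref{eq:M}, all three are at most $M^{-1}m(\cN+1)$.

\medskip

\noindent{\it Bound for $\cE_2$:} Writing $a_xa_y=c_{xy}+\kappa\theta_2$ and using $\|\Pi\|_V\lesssim1$, we get
\begin{align*}
|\langle\zeta,\cE_2\zeta'\rangle|&\lesssim\frac1N\|m^{s-1/2}c_{xy}\zeta\|_V\,\|m^{s'-1/2}(\cN+1)\zeta'\|+\frac{\|\kappa\|_V}N\|(\cN+1)^{1/2}\zeta\|\,\|(\cN+1)^{1/2}\zeta'\|\\
&\lesssim MN^{\beta/2-1}+N^{\beta-1}.
\end{align*}

\noindent{\it Bound for $\cE_3$:} We use $c_{xy}=a_yb_x+r_{xy}$. By Cauchy-Schwarz and \eqref{eq:rc}, the contribution of $r_{xy}$ is $O((M/N)^{1/2})$. Since $\ph$ and $\nabla\ph$ are bounded, the other contribution is
\[
\frac1{\sqrt N}\Big|\int dx\,\ph(x)\langle b_x\zeta,\rho_x\theta_1\zeta'\rangle\Big|\lesssim\frac1{\sqrt N}\|m^sb_x\zeta\|_{H^1(\R^3;\cF)}\|m^{-s}\rho_x\zeta'\|_{H^{-1}(\R^3;\cF)}\lesssim N^{(\beta-1)/2}.
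\]
Here we used $\int dx\,\|m^sb_x\zeta\|^2\le C\|m^s(\cN+1)^{1/2}\zeta\|^2$, and \eqref{eq:rho} together with $-s\le s'-1/2$.

\medskip

\noindent{\it Bound for $\cE_4$:} Cauchy-Schwarz and \eqref{eq:rc} give $|\langle\zeta,\cE_4\zeta'\rangle|\lesssim MN^{\beta-1}$.

\medskip

By \eqref{eq:M}, each of these bounds is $O(M^{-1})$.
\end{proof}

\section{Analysis of the many-body dynamics}\label{sec:energy}

We prove Lemma \ref{lem:energy} in the $N$-particle space, where all operators are polynomials in the fields and no square roots occur.

We say that an operator $O$ has \emph{order} $j$ if it changes $\cN_+$ by at most a fixed amount and $\|O\psi\|\lesssim\|(\cN_++1)^j\psi\|$ on all sectors with at most $2N$ particles. Orders add in products and are preserved by taking adjoints. A symmetric operator of order $1$ satisfies $\pm O\lesssim\cN_++1$. The scalar $N^{-j}$ has order $-j$ for $j\ge0$. The \emph{blocks}
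\begin{equation}\label{eq:blocks}
z,\qquad\ta(\psi),\qquad\int dxdy\,A(x,y)\,\ta_x^*\ta_y,\qquad\int dxdy\,\bar F(x,y)\,\ta_x\ta_y
\end{equation}
have orders $0$, $1/2$, $1$, $1$. Here we require that $\psi$, $A$, $F$ and their time derivatives are $O(1)$ in the $L^2$, operator and Hilbert-Schmidt norm, respectively.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
{\it Step 1: The energy as a sum of squares.} Let $\tb_x=\ta_x-\ta^*(k_x)z^2$ and $S=k(-\Delta)\bar k$. By \eqref{eq:k1}, $\|S\|_{\op}+\|\dot S\|_{\op}\lesssim1$. We have
\begin{equation}\label{eq:S}
\int dx\,\ta(\nabla_xk_x)\,\ta^*(\nabla_xk_x)=\|\nabla_xk\|_2^2+d\Gamma(S)\lesssim N^\beta+\cN_+,
\end{equation}
and therefore
\begin{equation}\label{eq:Kren}
\widetilde\cK:=\int dx\,\nabla_x\tb_x^*\,\nabla_x\tb_x=d\Gamma(Q(-\Delta)Q)+\bP_z(L)+z^{*2}z^2\big(\|\nabla_xk\|_2^2+d\Gamma(S)\big).
\end{equation}
For a constant $\Lambda>0$, define
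\[
X=h-QhQ-\Lambda Q,\qquad\sigma=Q^{\otimes2}(2\Lambda k+i\dot k),\qquad\cY=d\Gamma(X)+\bP_z(\sigma),
\]
and, on $L^2_s(\R^{3N})$,
\[
\cA=H_N-\cY-E_N+\|\nabla_xk\|_2^2+\Lambda .
\]
From \eqref{eq:square} and \eqref{eq:Kren},
\begin{equation}\label{eq:A}
\cA=\cD+\widetilde\cK+\Lambda\big(\cN_++1-2\bP_z(k)\big)+\cS,
\end{equation}
where
\[
\cS=\cR+\bP_z(g\Pi-L-i\dot k)+(1-z^{*2}z^2)\|\nabla_xk\|_2^2-z^{*2}z^2d\Gamma(S).
\]
By Proposition \ref{prop:k} and \eqref{eq:zz}, $\cS$ is a sum of products of blocks, their adjoints and powers of $N^{-1/2}$, each of total order at most $1$. The scalar coefficients and their time derivatives are $O(1)$, and $\cS$ does not depend on $\Lambda$. Furthermore, $\pm\bP_z(k)\le\|k\|_2(\cN_++1)\le(\cN_++1)/4$. We can thus fix $\Lambda=Ce^{C\tau}$ so that
\begin{equation}\label{eq:coerc}
\cD+\widetilde\cK+\cN_++1\le\cA\lesssim\cD+\widetilde\cK+\cN_++1 .
\end{equation}

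\noindent{\it Step 2: A derivation.} Let $\Psi_t=e^{-itH_N}U_{\ph_0}^*\zeta$. We may assume that $\|\zeta\|_{(1)}<\infty$, so that $\Psi_t\in H^1(\R^{3N})$. For fixed $N$, the operator $\cY$ is bounded on $L^2$ and on $H^1$, and it is continuously differentiable in $t$ as an operator on $L^2$. Since $H_N-\cY-\cA$ is a scalar, we obtain, in the sense of forms,
\begin{equation}\label{eq:dA}
\partial_t\langle\Psi_t,\cA\Psi_t\rangle=\langle\Psi_t,(\sD\cA)\Psi_t\rangle,\qquad\sD O:=\partial_tO+i[\cY,O].
\end{equation}
The map $\sD$ obeys the Leibniz rule and commutes with taking adjoints, so it is determined by its action on $z$ and $\ta_x$. Using $X\ph=i\dot\ph$ and $XQ=|\ph\rangle\langle Qh\ph|-\Lambda Q$, we compute
\begin{equation}\label{eq:Da}
\sD z=-\frac iN\,z^*\!\int dxdy\,\bar\sigma\,\ta_x\ta_y,\qquad\sD\ta_x=i\Lambda\ta_x-i\ph(x)\,\ta(h\ph)-i\,\ta^*(\sigma_x)z^2 .
\end{equation}
In particular, $N\sD z$ and $N\sD(z^2)$ have order $1$. Moreover, $\sD\ta$ is the sum of a bounded operator applied to $\ta$ and a Hilbert-Schmidt operator applied to $\ta^*z^2$. Consequently, $\sD$ maps each block \eqref{eq:blocks} to an operator of the same order. By the Leibniz rule, $\sD$ applied to the last two terms in \eqref{eq:A} has order $1$.

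\medskip

\noindent{\it Step 3: The two squares.} Differentiating $k=Q^{\otimes2}k$, we find
\[
\sigma=2\Lambda k+i(\dot k+\ph\otimes\chi+\chi\otimes\ph),\qquad\chi=\int dy\,k(\cdot,y)\overline{\dot\ph(y)},
\]
with $\|\chi\|_2+\|\chi\|_\infty\lesssim1$. In particular, $\sup_x\|\sigma_x\|_2\lesssim1$. This choice of $\sigma$ makes the singular terms cancel. Indeed, \eqref{eq:Da} gives
\[
(\sD-i\Lambda)\tb_x=\ph(x)\big[\ta^*(\chi)z^2-i\ta(h\ph)\big]-iz^{*2}z^2(k\bar\sigma\ta)_x-\ta^*(k_x)\sD(z^2)
\]
and
\begin{align*}
(\sD-2i\Lambda)\td_{xy}={}&(2i\Lambda\kappa-\dot\kappa-i\sigma)z^2-\kappa\,\sD(z^2)+\sqrt N\,(\sD-2i\Lambda)(\tl_{xy}z)\\
&-i\,\tl_{xy}\ta(h\ph)-i\big[\ta^*(\sigma_x)\ta_y+\ta^*(\sigma_y)\ta_x\big]z^2 .
\end{align*}
Let $\psi\in L^2_s(\R^{3N})$ and $\nu=\|(\cN_++1)^{1/2}\psi\|$. Then $\|(\cN_++1)\psi\|\le C\sqrt N\nu$, and so $\|\sD(z^2)\psi\|\lesssim\nu/\sqrt N$. In the first identity we use $\ph\in H^1$ for the first term, $\|\nabla_xk\|_{\op}\lesssim1$ for the second, and \eqref{eq:S} with $N^\beta+\cN_+\le2N$ for the third. We obtain
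\[
\int dx\,\|\nabla_x\big((\sD-i\Lambda)\tb_x\big)\psi\|^2\lesssim\nu^2 .
\]
In the second identity, each term applied to $\psi$ is $O(\sqrt N\nu)$ in the norm $\|\cdot\|_V$:
\begin{itemize}
\item The kernel in the first term is $2i\Lambda(\kappa-k)+\dot k-\dot\kappa+\ph\otimes\chi+\chi\otimes\ph$, whose norm is $O(1)$ by \eqref{eq:k2}.
\item The second term is $O(N^\beta\nu/\sqrt N)$, again by \eqref{eq:k2}.
\item For the third term, use $\ph,\dot\ph\in L^\infty$, the bound $\int dy\,\|(\sD\ta_y)\psi\|^2\lesssim\nu^2$, and the fact that $\sD z$ has order $0$.
\item The terms in the second line are $O(\|(\cN_++1)\psi\|)$, since $\|\ph\|_\infty+\sup_x\|\sigma_x\|_2\lesssim1$.
\end{itemize}
For any operator $O$ and any $c\in\R$, we have
\[
\langle\psi,\sD(O^*O)\psi\rangle=2\Re\langle O\psi,(\sD O-icO)\psi\rangle .
\]
Taking $O=\nabla_x\tb_x$ and $O=\td_{xy}$ and applying Cauchy-Schwarz, we conclude that
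\[
\pm\sD\widetilde\cK\lesssim\widetilde\cK+\cN_++1,\qquad\pm\sD\cD\lesssim\cD+\cN_++1 .
\]
With Step 2 and \eqref{eq:coerc}, this shows that $\pm\sD\cA\lesssim\cA$. By \eqref{eq:dA} and Gr\"onwall's lemma,
\begin{equation}\label{eq:gron}
\langle\Psi_t,\cA\Psi_t\rangle\le C_\tau\langle\Psi_0,\cA\Psi_0\rangle .
\end{equation}

\noindent{\it Step 4: Back to the Fock space.} As in \eqref{eq:dict}, we have $\tb_xU^*\eta=(U_\ph^{(N-1)})^*b_x'\eta$ for $\eta\in\cF_{\perp\ph}$, where $b_x'=a_x-a^*(k_x)\theta_2$. By \eqref{eq:S} and $(1-\theta_2)^2\le\min(1,(\cN+1)/N)$,
\[
\int dx\,\|\nabla_x(b_x'-b_x)\eta\|^2\lesssim N^\beta\|(1-\theta_2)\eta\|^2+\|\cN^{1/2}\eta\|^2\lesssim\|(\cN+1)^{1/2}\eta\|^2 .
\]
Since $b_x'\Phi_t\in\cF_{\perp\ph}^{\le N-1}$, the lower bound in \eqref{eq:coerc} gives $\|\Phi_t\|_{(0)}^2\lesssim\langle\Psi_t,\cA\Psi_t\rangle$. At time $0$, the upper bound in \eqref{eq:coerc}, together with \eqref{eq:dict} and \eqref{eq:rc}, gives
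\[
\langle\Psi_0,\cA\Psi_0\rangle\lesssim\frac1N\|c_{xy}\zeta\|_V^2+\|\zeta\|_{(0)}^2\lesssim(MN^{\beta-1}+1)\|\zeta\|_{(1)}^2 .
\]
The lemma now follows from \eqref{eq:gron} and \eqref{eq:M}.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$, $\xi_t$ and $\zeta_t=T_{N,t}^*m^{-1}\xi_t$ be as in Lemma \ref{lem:quad}. Then $\zeta_0\in\cF_{\perp\ph_0}$, and we set
\[
\Phi_t=U_{\ph_{N,t}}e^{-itH_N}U_{\ph_0}^*\zeta_0 .
\]
Since $0\le1-m^{-1}\le\min(1,(\cN+1)/M)$, the weight causes only small errors. By \eqref{eq:quad1},
\begin{equation}\label{eq:cut}
\|U_{\ph_{N,t}}\Psi_{N,t}-\Phi_t\|^2\le\frac EM,\qquad\|T_{N,t}^*\xi_t-\zeta_t\|^2\le\frac{C_\tau E}M .
\end{equation}
It remains to compare $\Phi_t$ with $\zeta_t$. From \eqref{eq:L},
\[
\partial_t\langle\Phi_t,\zeta_t\rangle=i\langle(\cL-\bH)\Phi_t,\zeta_t\rangle-i\langle\Phi_t,(i\partial_t-\bH)\zeta_t\rangle .
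\]
The term $d\Gamma(h)$ cancels in $\cL-\bH$, and the other terms leave $\cF_{\perp\ph}$ invariant. We may therefore replace $\zeta_t$ by $\Gamma(Q)\zeta_t$ in the first scalar product. Lemmas \ref{lem:quad}, \ref{lem:gen} and \ref{lem:energy} now give
\[
|\partial_t\langle\Phi_t,\zeta_t\rangle|\le\frac{C_\tau}M\|\Phi_t\|_{(0)}E^{1/2}\le\frac{C_\tau E}M .
\]
At time $0$, using $m^{-2}\ge1-2(\cN+1)/M$ and \eqref{eq:TN},
\[
\langle\Phi_0,\zeta_0\rangle=\|\1^{\le N}\zeta_0\|^2\ge\|m^{-1}\xi\|^2-\frac1N\langle\zeta_0,\cN\zeta_0\rangle\ge1-\frac{CE}M .
\]
As $\|\Phi_t\|\le1$ and $\|\zeta_t\|\le1$, we conclude that
\[
\|\Phi_t-\zeta_t\|^2\le2-2\Re\langle\Phi_t,\zeta_t\rangle\le\frac{C_\tau E}M .
\]
Together with \eqref{eq:cut} and the choice $\tau=|t|$, this proves the theorem.
\end{proof}

\end{document}
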